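# Large global solutions of the 3D MHD system with horizontal viscosity and magnetic diffusion in one direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible MHD system on $\mathbb R^3$ with dissipation $(\Delta_h u,\partial_1^2 b)$ and background field $(0,1,0)$. Lin, Qian and Zhou proved global existence when the horizontal components of the data are exponentially small relative to the vertical ones. We prove it whenever $\|U_0\|_{H^2}^3\|\partial_3^2U_0\|_{L^2}$ is below a threshold that tends to infinity with $\|U_0\|_{H^2}$. All six components of the data may then have arbitrarily large amplitude. We also show that every divergence-free $H^2$ datum gives a global solution if the background field is strong enough.

## 1. Introduction

Consider on $\mathbb R^3$ the system

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla p=b\cdot\nabla b+\gamma\partial_2b,\\
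&\partial_tb+u\cdot\nabla b-\partial_1^2b=b\cdot\nabla u+\gamma\partial_2u,\qquad \operatorname{div}u=\operatorname{div}b=0 .
\end{aligned}\tag{1.1}
$$

Here $x_h=(x_1,x_2)$, $\nabla_h=(\partial_1,\partial_2)$, $\Delta_h=\partial_1^2+\partial_2^2$, and the total magnetic field is $b+(0,\gamma,0)$. Write $U=(u,b)$, $U^h=(u_1,u_2,b_1,b_2)$ and $U^v=(u_3,b_3)$. A *global solution* is a solution $U\in C([0,\infty);L^2)$ with

$$
U\in L^\infty(\mathbb R_+;H^2),\qquad \nabla_hu,\ \partial_1b\in L^2(\mathbb R_+;H^2),\qquad \partial_2b\in L^2(\mathbb R_+;H^1). \tag{1.2}
$$

### Known results

To our knowledge, the best result for (1.1) is that of Lin, Qian and Zhou [9]. For $\gamma=1$ they obtain a unique global solution if

$$
\|U_0^h\|_{H^2}^2\exp\Big(C\|U_0^v\|_{H^2}^2\big(1+\|U_0^v\|_{H^2}^2\big)\Big)\le\varepsilon_0, \tag{1.3}
$$

where $\varepsilon_0$ is a small absolute constant. Earlier results for related 3D systems with mixed partial dissipation, such as [8, 13], assume that the whole datum is small.

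Large-amplitude results are known for other systems. Chemin and Gallagher [4] treated slowly varying data for the Navier–Stokes equations. Liu, Paicu and Zhang [10] treated the Navier–Stokes equations with horizontal viscosity when $|\nabla_h|^{-1}\partial_3u_0$ is small. See [1] for fully dissipative MHD.

For strong background fields, Jiang, Ren and Zhou [7] allow $H^3$ data of size $\gamma^{1/3}$ when both viscosity and resistivity are full. They also survey the ideal and non-resistive cases. Wu, Yan, Zhu and Zhu [12] obtain the same power of $\gamma$ in two dimensions with dissipation in one direction.

### New results

Let $\exp^{[k]}$ and $\log^{[k]}$ denote $k$-fold iterates. Put $L(A)=\log^{[4]}A$ for $A\ge\exp^{[4]}(1)$, and $L(A)=1$ otherwise. Thus $L\ge1$, and $L(A)\to\infty$ as $A\to\infty$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $\gamma=1$ and let $u_0,b_0\in H^2(\mathbb R^3)$ be divergence-free. If*

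$$
\|U_0\|_{H^2}^3\,\|\partial_3^2U_0\|_{L^2}\le c\,L\big(\|U_0\|_{H^2}\big), \tag{1.4}
$$

*then (1.1) has a unique global solution.*

**Theorem 2.** *There is an absolute constant $C$ such that, for all divergence-free $u_0,b_0\in H^2(\mathbb R^3)$, system (1.1) has a unique global solution whenever*

$$\gamma\ge\exp\big(C(1+\|U_0\|_{H^2}^4)\big).$$

**Corollary 3.** *Let $\gamma=1$. There is a unique global solution in each of the following cases.*

*(a) The data are divergence-free and $\|U_0^h\|_{H^2}\|U_0\|_{H^2}^3\le c'$, where $c'>0$ is an absolute constant.*

*(b) $u_0=\operatorname{curl}\big(\mathcal A(x_h,\epsilon x_3)\big)$ and $b_0=\operatorname{curl}\big(\mathcal B(x_h,\epsilon x_3)\big)$, where $\mathcal A,\mathcal B\in H^3(\mathbb R^3;\mathbb R^3)$ are arbitrary and $\epsilon>0$ is small in terms of their $H^3$ norms only.*

Part (a) contains the theorem of [9] and replaces the exponential in (1.3) by a cube. Theorem 1 also goes further in a qualitative way. Let $P$ be the left side of (1.4). We show in Section 2 that $\|U_0\|_{L^\infty}\le CP^{1/4}$. Since (1.3) gives $P\le C\varepsilon_0^{1/2}$, all the data in [9] have small amplitude. In (1.4), $P$ can be arbitrarily large. In part (b), every component can be arbitrarily large in $L^\infty$, and the total magnetic field may vanish or reverse direction.

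The unbounded factor $L$ relies on the background field. Under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ with $\lambda\to0$, the quantity $P$ stays bounded while the $H^2$ norm tends to infinity. So Theorem 1 with $\gamma=0$ would imply global regularity for the Navier–Stokes equations with horizontal viscosity and arbitrary $H^2$ data, which is an open problem. We do not claim that $L$, or the threshold in Theorem 2, is optimal.

### Method

We rescale $x_3$, so that the horizontal planes interact through a parameter $\epsilon$. The proof then has three parts.

1. Section 4 gives an $H^2$ estimate that is linear in the top-order energy, holds for large solutions, and can be localized to thin horizontal slabs. As in [9], we recover dissipation of $\partial_2b$ from a cross term and substitute $\partial_2u=\partial_tb+\cdots$ in the worst cubic term. We truncate the resulting correction to the energy, so that it remains coercive for large $b$. The treatment of vertical derivatives by incompressibility goes back to [3].
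2. Section 5 uses two-dimensional estimates, in the spirit of Cao and Wu [2], on most horizontal planes. They control the solution for a time of order $1/\epsilon$, during which $\nabla_hU$ becomes small.
3. Section 6 shows that from then on the distribution of energy over bounded vertical frequencies hardly grows. This uses the separation of counter-propagating Alfvén waves, measured by an interaction potential of Glimm type [6]. Such potentials were used for MHD in [5, 7, 12].

The only external result we use, besides standard inequalities, is the classical local theory for smooth data.

## 2. The rescaled system

For $0<\epsilon\le1$ let $\nabla_\epsilon=(\partial_1,\partial_2,\epsilon\partial_3)$ and $\operatorname{div}_\epsilon=\nabla_\epsilon\cdot{}$. From now on $V=(u,b)$ solves

$$
\begin{aligned}
&\partial_tu-\Delta_hu+\nabla_\epsilon p=\partial_2b+F,&& F=b\cdot\nabla_\epsilon b-u\cdot\nabla_\epsilon u,\\
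&\partial_tb-\partial_1^2b=\partial_2u+G,&& G=b\cdot\nabla_\epsilon u-u\cdot\nabla_\epsilon b,
\end{aligned}\tag{2.1}
$$

with $\operatorname{div}_\epsilon u=\operatorname{div}_\epsilon b=0$. Equivalently, $U(t,x)=V(t,x_h,\epsilon x_3)$ solves (1.1) with $\gamma=1$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3)$, and $\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|^2$. Constants are absolute unless stated otherwise. In particular they do not depend on $\epsilon$.

**Theorem 4.** *There are constants $c_*>0$ and $C_*>1$ with the following property. Let $0<\epsilon\le1$, $M\ge1$, and let $V_0\in H^2$ be $\operatorname{div}_\epsilon$-free. Then (2.1) has a unique global solution in each of the following cases:*

*(A) $\|V_0\|_{H^2}^2\le c_*$;*

*(B) $\|V_0\|_{H^2}^2\le M$ and $\epsilon+\|\nabla_hV_0\|^2\le\exp(-C_*M^2)$;*

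*(C) $\|V_0\|_{H^2}^2\le M$ and $\epsilon\le1/\exp^{[4]}(C_*M^2)$.*

We first deduce the results of Section 1.

*Proof of Theorem 1.* Let $A=\|U_0\|_{H^2}$, $\delta=\|\partial_3^2U_0\|$ and $P=A^3\delta$. We may assume $U_0\neq0$, so that $0<\delta\le A$. Put

$$\epsilon=(\delta/A)^{1/2}=P^{1/2}A^{-2},\qquad V_0(x)=U_0(x_h,x_3/\epsilon).$$

Then

$$
\|V_0\|_{H^2}^2\lesssim\|V_0\|^2+\|\nabla_h^2V_0\|^2+\|\partial_3^2V_0\|^2\lesssim\epsilon A^2+\epsilon^{-3}\delta^2 .
$$

Hence $\|V_0\|_{H^2}^2\le C_0P^{1/2}$. This also gives $\|U_0\|_{L^\infty}=\|V_0\|_{L^\infty}\lesssim P^{1/4}$.

If $C_0P^{1/2}\le c_*$, case (A) applies. Otherwise $L(A)\ge P/c\ge C_*$, provided $c$ is small. Put $M=(L(A)/C_*)^{1/2}\ge1$, so that $A=\exp^{[4]}(C_*M^2)$. For $c$ small,

$$\|V_0\|_{H^2}^2\le C_0(cL(A))^{1/2}\le M,\qquad \epsilon\le L(A)^{1/2}A^{-2}\le A^{-1}.$$

So case (C) applies. ∎

*Proof of Theorem 2.* The function $V(t,x)=\gamma^{-1}U(\gamma^{-2}t,\gamma^{-1}x_h,x_3)$ solves (2.1) with $\epsilon=1/\gamma$ exactly when $U$ solves (1.1). Moreover $\|\partial^\alpha V_0\|=\gamma^{-\alpha_1-\alpha_2}\|\partial^\alpha U_0\|$. With $M=1+\|U_0\|_{H^2}^2$ we get $\|V_0\|_{H^2}^2\le M$ and $\epsilon+\|\nabla_hV_0\|^2\le2M/\gamma$. So case (B) applies. ∎

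*Proof of Corollary 3.* Incompressibility gives $\|\partial_3^2U_0\|\lesssim\|U_0^h\|_{H^2}$, so (a) follows from Theorem 1. In (b), $V_0=(\nabla_\epsilon\times\mathcal A,\nabla_\epsilon\times\mathcal B)$ is bounded in $H^2$ uniformly in $\epsilon$, so case (C) applies. ∎

## 3. Preliminaries

If $V_0\in\bigcap_mH^m$, then (2.1) has a maximal solution in $\bigcap_mC^1([0,T^*);H^m)$, and its $H^3$ norm is unbounded if $T^*<\infty$. This is the classical energy method [11, Ch. 3]: the dissipative terms have a good sign and the top-order coupling terms cancel. Unless stated otherwise, $V$ denotes such a smooth solution.

### Norms on horizontal planes

Write $y=x_3$. Let $\int_h$ and $\|\cdot\|_h$ be the integral and the $L^2$ norm in $x_h$ at fixed $y$. The symbol $\nabla$ is the ordinary gradient, so $|\nabla_\epsilon f|\le|\nabla f|$. Set

$$[f]_i=(\|f\|_h\|\partial_if\|_h)^{1/2},\qquad i=1,2.$$

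The one-dimensional inequality $\sup|f|^2\le\int|f||f'|$ gives

$$
\|fg\|_h\le[f]_1[g]_2,\qquad\sup_y\|f\|_h^2\le\|f\|\,\|\partial_3f\|. \tag{3.1}
$$

We estimate cubic and quartic integrals over a plane by Cauchy–Schwarz and (3.1).

For $k=0,1,2$ define the following functions of $(t,y)$:

$$
e_k=\sum_{|\alpha|\le k}\|\partial^\alpha V\|_h^2,\qquad
d_k=\sum_{|\alpha|\le k}\big(\|\nabla_h\partial^\alpha u\|_h^2+\|\partial_1\partial^\alpha b\|_h^2\big)+\sum_{|\alpha|\le k-1}\|\partial_2\partial^\alpha b\|_h^2 .
$$

Let $d_k^\circ$ be the first sum in $d_k$, and let $n_k=(e_kd_k)^{1/4}$. Directly from the definitions,

$$
\begin{gathered}
[V]_1+[V]_2+[\nabla V]_1+[\nabla u]_2+[\partial_1b]_2\lesssim n_1,\\
[\nabla V]_2+[\nabla^2V]_1+[\nabla^2u]_2\lesssim n_2,\\
\|\nabla_hV\|_h+\|\nabla_h\nabla u\|_h\lesssim d_1^{1/2},\qquad\|\nabla_h\nabla V\|_h\lesssim d_2^{1/2}.
\end{gathered}\tag{3.2}
$$

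Put

$$
E=\int e_2\,dy,\qquad D=\int d_2\,dy,\qquad N=\|\nabla_hV\|^2,\qquad\mathcal K(t_0,t_1)=\sup_{[t_0,t_1]}E+\int_{t_0}^{t_1}D\,dt .
$$

Then $N\le D$, and (3.1) gives

$$
\sup_ye_1\le E,\qquad\sup_yd_1\le D,\qquad\|V\|_{L^4}^4\le EN. \tag{3.3}
$$

For an interval $I$ and $y_0\in I$, the fundamental theorem of calculus gives

$$
\sup_Ie_1\le2e_1(y_0)+2|I|E,\qquad\sup_Id_1\le2d_1(y_0)+2|I|D. \tag{3.4}
$$

### Two identities

Let $\mathcal T=\partial_t+u\cdot\nabla_\epsilon$ and $B=b+(0,1,0)$. The pair $(v,w)=\partial^\alpha(u,b)$ satisfies

$$
\mathcal Tv-\Delta_hv-B\cdot\nabla_\epsilon w+\nabla_\epsilon\partial^\alpha p=f^\alpha,\qquad
\mathcal Tw-\partial_1^2w-B\cdot\nabla_\epsilon v=g^\alpha, \tag{3.5}
$$

where

$$
\begin{aligned}
f^\alpha&=\sum_{0\ne\beta\le\alpha}\tbinom\alpha\beta\big(\partial^\beta b\cdot\nabla_\epsilon\partial^{\alpha-\beta}b-\partial^\beta u\cdot\nabla_\epsilon\partial^{\alpha-\beta}u\big),\\
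g^\alpha&=\sum_{0\ne\beta\le\alpha}\tbinom\alpha\beta\big(\partial^\beta b\cdot\nabla_\epsilon\partial^{\alpha-\beta}u-\partial^\beta u\cdot\nabla_\epsilon\partial^{\alpha-\beta}b\big).
\end{aligned}
$$

Testing (3.5) with $(v,w)$ on a plane gives

$$
\tfrac12\partial_t\|(v,w)\|_h^2+\|\nabla_hv\|_h^2+\|\partial_1w\|_h^2=\int_h(f^\alpha\cdot v+g^\alpha\cdot w)-\epsilon\partial_3\Phi_\alpha, \tag{3.6}
$$

where

$$\Phi_\alpha=\int_h\Big(\tfrac12u_3(|v|^2+|w|^2)-b_3\,v\cdot w+v_3\,\partial^\alpha p\Big).$$

Every monomial in $f^\alpha\cdot v+g^\alpha\cdot w$ contains at least one velocity factor.

Differentiating $\int_hv\cdot\partial_2w$ in time and using (2.1) gives

$$
\begin{aligned}
\|\partial_2w\|_h^2={}&\partial_t\int_hv\cdot\partial_2w+\|\partial_2v\|_h^2-\int_h(\Delta_hv+\partial^\alpha F)\cdot\partial_2w\\
&+\int_h(\partial_1^2w+\partial^\alpha G)\cdot\partial_2v+\epsilon\partial_3\Theta_\alpha,
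\end{aligned}\tag{3.7}
$$

where $\Theta_\alpha=\int_h\partial^\alpha p\,\partial_2w_3$.

The pressure is obtained from $u\otimes u-b\otimes b$ by a Fourier multiplier that is bounded uniformly in $\epsilon$. Hence $\|p\|\lesssim\|V\|_{L^4}^2$ and $\|p\|_{H^2}\lesssim E$. By Sobolev embedding,

$$
\sum_{|\alpha|\le2}\|\Phi_\alpha\|_{L^1_y}+\sum_{|\alpha|\le1}\big(\|\partial_3\Phi_\alpha\|_{L^1_y}+\|\Theta_\alpha\|_{L^1_y}\big)+\|\partial_3\Theta_0\|_{L^1_y}\lesssim E^{3/2}. \tag{3.8}
$$

### Continuation and uniqueness

**Lemma 5.** *(i) If $\mathcal K(0,t)$ is bounded for $t<T^*$, then $T^*=\infty$.*

*(ii) Any two solutions $V,V'$ of (2.1) in the class (1.2) satisfy*

$$\|(V'-V)(t)\|^2\le\|(V'-V)(0)\|^2\exp\Big(C\int_0^t(ED)^{1/3}\Big),$$

*where $E$ and $D$ are those of $V$.*

*Proof.* (i) Let $X=\|V\|_{H^3}^2$ and $Y=\|\nabla_hu\|_{H^3}^2+\|\partial_1b\|_{H^3}^2$. Integrate (3.6) in $y$. The terms with $|\alpha|\le2$ are $O(E^{1/2}X)$.

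For $|\alpha|=3$ the three factors have orders $(1,3,3)$ or $(2,2,3)$, and one of them is a velocity. So the integral over a plane is bounded by one of

$$
\begin{gathered}
[\nabla u]_2[\nabla^3V]_1\|\nabla^3V\|_h,\qquad[\nabla V]_1[\nabla^3u]_2\|\nabla^3V\|_h,\\
[\nabla^2V]_1[\nabla^2u]_2\|\nabla^3V\|_h,\qquad\|\nabla^2V\|_h[\nabla^2V]_1[\nabla^3u]_2 .
\end{gathered}
$$

Put the first factor in $L^\infty_y$ and the other two in $L^2_y$. Each product contributes $O((ED)^{1/4}X^{3/4}Y^{1/4})$. Hence $X'\lesssim(E^{1/2}+(ED)^{1/3})X$, and $X$ stays bounded on bounded time intervals.

(ii) In this class $\partial_tV\in L^\infty(\mathbb R_+;L^2)$, so the energy identity holds for $W=(v,w)=V'-V$. By (3.1)–(3.3),

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|W\|^2+\|\nabla_hv\|^2+\|\partial_1w\|^2&\lesssim\int\big(|\nabla u||W|^2+|\nabla b||v||w|\big)\\
&\lesssim(ED)^{1/4}\|W\|^{3/2}\big(\|\nabla_hv\|+\|\partial_1w\|\big)^{1/2}.
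\end{aligned}
$$

Young's and Gronwall's inequalities finish the proof. ∎

## 4. An $H^2$ estimate for large solutions

For an interval $I\subset\mathbb R$ let

$$\Gamma_I(t)=\Big(1+\sup_{y\in I}e_1\Big)\sup_{y\in I}d_1 .$$

**Proposition 6.** *Let $0\le t_0\le t_1<T^*$. Then*

$$
\mathcal K(t_0,t_1)\le CE(t_0)\exp\Big(C\int_{t_0}^{t_1}\Gamma_{\mathbb R}\,dt\Big). \tag{4.1}
$$

*Moreover, if $\rho>0$ and $\int_0^{t_1}\Gamma_I\,dt\le\Gamma$ for every interval $I$ of length $2\rho$, then*

$$
\mathcal K(0,t_1)\le Ce^{C\Gamma}\Big(E(0)+\frac\epsilon\rho\int_0^{t_1}E^{3/2}\,dt\Big). \tag{4.2}
$$

*Proof.* Fix a nonnegative $\bar\chi\in C_c^\infty(-1,1)$ with $\int\bar\chi^2=1$. We treat two kinds of weights together:

- $\chi\equiv1$, with $I=\mathbb R$;
- $\chi=\chi_a(y)=\rho^{-1/2}\bar\chi((y-a)/\rho)$ for $a\in\mathbb R$, with $I=[a-\rho,a+\rho]$.

For each $y$ we have $\int\chi_a^2\,da=1$ and $\int|(\chi_a^2)'|\,da\lesssim\rho^{-1}$. Let $E_\chi$, $D_\chi$, $D_\chi^\circ$ be the integrals of $e_2$, $d_2$, $d_2^\circ$ against $\chi^2dy$.

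We write $R_\chi(t)$ for any nonnegative quantity that vanishes when $\chi\equiv1$ and satisfies

$$\int R_{\chi_a}\,da\lesssim\epsilon\rho^{-1}E^{3/2}.$$

Call a term *negligible*, and denote it by $\mathcal N$, if for every $\theta>0$ its absolute value is at most

$$\theta D_\chi+C_\theta\Gamma_IE_\chi+R_\chi .$$

By Young's inequality, the integrals against $\chi^2dy$ of

$$
d_1^{1/2}n_2^2,\qquad n_1n_2d_2^{1/2},\qquad n_1^2n_2^2 \tag{4.3}
$$

are negligible. So are those of $\epsilon\partial_3\Phi_\alpha$ for $|\alpha|\le2$ and of $\epsilon\partial_3\Theta_\alpha$ for $|\alpha|\le1$, by integration by parts and (3.8).

**Step 1: the energy.** Consider a term $\partial^\beta X\cdot\nabla_\epsilon\partial^{\alpha-\beta}Y$ with $\beta\ne0$ and $X,Y\in\{u,b\}$. It is a sum of products in which at least one factor carries a horizontal derivative. Indeed, this is clear except for $\epsilon\partial^\beta X_3\,\partial_3\partial^{\alpha-\beta}Y$ with $\beta$ purely vertical. There we use $\epsilon\partial_3X_3=-\partial_1X_1-\partial_2X_2$. All coefficients are constants bounded uniformly in $\epsilon$.

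For $|\alpha|=1$, the cubic term in (3.6) is therefore bounded by a multiple of $\|\nabla_hV\|_h[\nabla V]_1[\nabla V]_2\lesssim d_1^{1/2}n_2^2$.

For $|\alpha|=2$ the products have one of the forms

$$
\text{(I)}\quad\nabla_hV\,\nabla^2V,\qquad\qquad\text{(II)}\quad\nabla V\,\nabla_h\nabla V. \tag{4.4}
$$

In (3.6) they are multiplied by a third factor $\nabla^2V$, and one of the three factors is a velocity.

*Type (II).* If the middle factor is a velocity, the integral is bounded by $\|\nabla_h\nabla u\|_h[\nabla V]_2[\nabla^2V]_1\lesssim d_1^{1/2}n_2^2$. Otherwise one of the outer factors is a velocity. Put $[\cdot]_2$ on that factor and $[\cdot]_1$ on the other outer factor. This gives $n_1n_2d_2^{1/2}$.

*Type (I).* If a second-order factor is a velocity, the integral is bounded by $\|\nabla_hV\|_h[\nabla^2u]_2[\nabla^2V]_1\lesssim d_1^{1/2}n_2^2$. Otherwise the monomial has the form $\partial_lu\,\nabla^2b\,\nabla^2b$ with $l\in\{1,2\}$. For $l=1$, integration by parts gives $[u]_2[\nabla^2b]_1\|\partial_1\nabla^2b\|_h\lesssim n_1n_2d_2^{1/2}$.

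Only $l=2$ remains. Thus

$$
\tfrac12E_\chi'+D_\chi^\circ=\sum_\nu c_\nu W_\nu+\mathcal N,\qquad W_\nu=\int\chi^2\,\partial_2u_i\,\partial^\alpha b_j\,\partial^{\tilde\alpha}b_k\,dx. \tag{4.5}
$$

The sum is over $\nu=(i,j,k,\alpha,\tilde\alpha)$ with $|\alpha|=|\tilde\alpha|=2$, and the $c_\nu$ are bounded constants.

**Step 2: dissipation of $\partial_2b$.** For $|\alpha|\le1$,

$$
\|\partial^\alpha(F,G)\|_h\lesssim[V]_2\big([\nabla V]_1+[\nabla^2V]_1\big)+[\nabla V]_1[\nabla V]_2\lesssim n_1n_2 .
$$

Let $\mathcal X=\sum_{|\alpha|\le1}\int\chi^2\partial^\alpha u\cdot\partial_2\partial^\alpha b\,dx$. Then $|\mathcal X|\le E_\chi$, and (3.7) gives

$$
-\mathcal X'+\tfrac12(D_\chi-D_\chi^\circ)\le CD_\chi^\circ+\mathcal N. \tag{4.6}
$$

**Step 3: the terms $W_\nu$.** Fix $\nu$ and a number $\kappa\in(0,1)$. In this step the constants in $\mathcal N$ may depend on $\kappa$. Put

$$
\begin{gathered}
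(v,w)=\partial^\alpha(u_j,b_j),\qquad(\tilde v,\tilde w)=\partial^{\tilde\alpha}(u_k,b_k),\qquad\psi=\kappa\sin(b_i/\kappa),\\
S=v\tilde v+w\tilde w,\qquad S^*=v\tilde w+w\tilde v,\qquad Z_\nu=\int\chi^2\psi S\,dx .
\end{gathered}
$$

Then $|\psi|\le\min(\kappa,|b|)$, $|\partial_l\psi|\le|\partial_lb|$ and $|Z_\nu|\lesssim\kappa E_\chi$. The equation for $b_i$ gives

$$
\begin{aligned}
\mathcal T\psi&=\cos(b_i/\kappa)\,\big(\partial_2u_i+\partial_1^2b_i+b\cdot\nabla_\epsilon u_i\big)\\
&=\partial_2u_i+\partial_1^2\psi+O\big(\kappa^{-1}(|b||\nabla u|+|\partial_1b|^2)\big).
\end{aligned}\tag{4.7}
$$

By (3.5) and integration by parts,

$$
\begin{aligned}
Z_\nu'={}&\int\chi^2\big(S\,\mathcal T\psi-S^*B\cdot\nabla_\epsilon\psi\big)+\epsilon\int(\chi^2)'\psi\,(u_3S-b_3S^*)\\
&+\int\chi^2\psi\big(\tilde v\Delta_hv+v\Delta_h\tilde v+\tilde w\partial_1^2w+w\partial_1^2\tilde w\big)\\
&+\int\chi^2\psi\big(\tilde vf^\alpha_j+vf^{\tilde\alpha}_k+\tilde wg^\alpha_j+wg^{\tilde\alpha}_k\big)\\
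&-\int\chi^2\psi\big(\tilde v\,(\nabla_\epsilon\partial^\alpha p)_j+v\,(\nabla_\epsilon\partial^{\tilde\alpha}p)_k\big).
\end{aligned}
$$

The term with $(\chi^2)'$ is bounded by some $R_\chi$. Insert (4.7). Integrate by parts once in $S\partial_1^2\psi$ and in the second line. The product $w\tilde w\,\partial_2u_i$ gives $W_\nu$. The terms from the second line in which $\psi$ is not differentiated are at most $C\kappa D_\chi$, with $C$ independent of $\kappa$.

Apart from the pressure terms, every other integrand is bounded by $C_\kappa\chi^2$ times one of

$$
\begin{gathered}
|\nabla_hV||\nabla^2u||\nabla^2V|,\\
|\partial_1b||\nabla^2V||\partial_1\nabla^2V|+|\nabla_hb||\nabla^2u||\nabla_h\nabla^2u|,\\
\big(|b||\nabla u|+|\partial_1b|^2\big)|\nabla^2V|^2+|b||\nabla^2u||\nabla V||\nabla^2V| .
\end{gathered}
$$

Put $[\cdot]_2$ on the factors $b$, $\nabla u$, $\partial_1b$ and $\nabla^2u$. By (3.1) and (3.2), the integrals of these three lines over a plane are bounded, in order, by the three quantities (4.3). So they are negligible.

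**Step 4: the pressure terms.** By symmetry it suffices to treat the first one. Let $\Pi$ be the orthogonal projection in $L^2$ onto $\nabla_\epsilon$-gradients, so that $\nabla_\epsilon p=\Pi F$. For $\operatorname{div}_\epsilon$-free fields $X,Y$ we have $\Pi(X\cdot\nabla_\epsilon Y)=\Pi(Y\cdot\nabla_\epsilon X)$. Hence

$$
\nabla_\epsilon\partial^\alpha p=\Pi H,\qquad H=f^\alpha+\partial^\alpha b\cdot\nabla_\epsilon b-\partial^\alpha u\cdot\nabla_\epsilon u .
$$

The field $H$ is a sum of products of the forms (4.4). It can also be written as

$$H=\operatorname{div}_\epsilon\Sigma=\partial_1\Sigma_1+\partial_2\Sigma_2+\epsilon\partial_3\Sigma_3,$$

where $\Sigma$ is a combination of the tensors $\partial^\beta X\otimes\partial^{\alpha-\beta}X$ with $X\in\{u,b\}$. In particular $\|\Sigma\|\lesssim E$. Write

$$
\chi\Pi H=\Pi(\chi H)+\mathcal R_\chi,\qquad\mathcal R_\chi=[\chi,\Pi\operatorname{div}_\epsilon]\Sigma+\epsilon\Pi(\chi'\Sigma_3).
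$$

If $\chi\equiv1$, then $\mathcal R_\chi=0$. The symbol of $\Pi\operatorname{div}_\epsilon$ is $\sigma_\epsilon(\xi)=\sigma(\xi_h,\epsilon\xi_3)$, where $\sigma$ is homogeneous of degree one and smooth away from $0$. Thus $\sigma$ is globally Lipschitz. Up to a constant, the Fourier transform of $[\chi_a,\Pi\operatorname{div}_\epsilon]\Sigma$ is

$$
\int e^{-ia\tau}\,\widehat{\chi_0}(\tau)\,\big(\sigma_\epsilon(\xi_h,\xi_3-\tau)-\sigma_\epsilon(\xi)\big)\,\widehat\Sigma(\xi_h,\xi_3-\tau)\,d\tau .
$$

The difference of symbols is $O(\epsilon|\tau|)$. Plancherel's theorem in $a$ and in $\xi$ therefore gives

$$
\int\|\mathcal R_{\chi_a}\|^2da\lesssim\epsilon^2\|\chi_0'\|_{L^2}^2\|\Sigma\|^2\lesssim\epsilon^2\rho^{-2}E^2 .
$$

Since $\int\|\chi_a\tilde v\|^2da\le E$, the contribution of $\mathcal R_\chi$ is bounded by some $R_\chi$.

What remains is $\int\chi H\cdot\phi$, where $\phi=\Pi(\chi\psi\tilde v\,\mathbf e_j)$ and $\mathbf e_j$ is the $j$-th unit vector. Let $\mathcal Y=\Gamma_IE_\chi$. Since $\Pi$ commutes with $\partial_2$ and $\|\tilde v\,\partial_2b\|_h\lesssim n_1n_2$,

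$$
\|\phi\|^2\le E_\chi,\qquad\|\partial_2\phi\|^2\lesssim D_\chi+\int\chi^2n_1^2n_2^2\,dy\lesssim D_\chi+\mathcal Y .
$$

By (4.4), $\int_h|H||\phi|\lesssim(d_1^{1/2}n_2+n_1d_2^{1/2})[\phi]_2$. Hence

$$
\begin{aligned}
\Big|\int\chi H\cdot\phi\Big|&\lesssim\Big(\Gamma_I^{1/2}(E_\chi D_\chi)^{1/4}+\Gamma_I^{1/4}D_\chi^{1/2}\Big)E_\chi^{1/4}(D_\chi+\mathcal Y)^{1/4}\\
&\lesssim\mathcal Y^{1/4}(D_\chi+\mathcal Y)^{3/4},
\end{aligned}
$$

which is negligible. Steps 3 and 4 together give

$$
Z_\nu'=W_\nu+O(\kappa D_\chi)+\mathcal N. \tag{4.8}
$$

**Step 5: conclusion.** Let $\mathcal E=\frac12E_\chi-\lambda\mathcal X-\sum_\nu c_\nu Z_\nu$. Choose small absolute constants $\lambda$, $\kappa$ and $\theta$, in this order. Then $\frac14E_\chi\le\mathcal E\le E_\chi$, and (4.5), (4.6) and (4.8) give

$$\mathcal E'+cD_\chi\le C\Gamma_I\mathcal E+R_\chi .$$

Apply Gronwall's inequality. The weight $\chi\equiv1$ gives (4.1). The weights $\chi_a$ give (4.2) after integration in $a$. ∎

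## 5. Times of order $1/\epsilon$

The bound $K$ in the next proposition does not depend on $T$.

**Proposition 7.** *There are constants $C_1,c_1>0$ with the following property. Let $M,T\ge1$, $E(0)\le M$ and $K=\exp^{[3]}(C_1M^2)$. If $\epsilon\le c_1T^{-1}K^{-5/2}$, then $\mathcal K(0,t)\le K$ for all $t\le T$ with $t<T^*$.*

*Proof.* By continuity, it suffices to show that $\mathcal K(0,t_1)\le K$ and $t_1\le T$ imply $\mathcal K(0,t_1)\le K/2$. Time integrals and suprema below are over $[0,t_1]$. Put

$$
r(t,y)=\epsilon\Big(\sum_{|\alpha|\le1}|\partial_3\Phi_\alpha|+|\partial_3\Theta_0|+\int_h(|V|+|\nabla V|)^3+e_2\Big).
$$

By (3.8), $\iint r\,dy\,dt\le C\epsilon TK^{3/2}$. This is at most $1/K$ if $c_1$ is small. Call $y$ *good* if $\int r(t,y)\,dt\le1$. Then every interval of length $2/K$ contains a good point.

In Steps 1–4 we fix a good $y$. By (3.3), $e_1(0,y)\le M$. Identity (3.6) with $\alpha=0$ gives

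$$
\sup_te_0+\int d_0\,dt\lesssim M. \tag{5.1}
$$

**Step 1: first derivatives.** For $k=1,2,3$ and $(v,w)=\partial_k(u,b)$ let

$$
s_k=\|(v,w)\|_h^2,\qquad q_k=\|\nabla_hv\|_h^2+\|\partial_1w\|_h^2+\|\partial_2w_2\|_h^2 .
$$

Since $\partial_2w_2=-\partial_1w_1-\epsilon\partial_3w_3$, we have $\|\partial_2w_2\|_h^2\le2\|\partial_1w\|_h^2+2r$. Hence (3.6) gives

$$
\tfrac12\partial_ts_k+\tfrac13q_k\le Cr+\sum_{l=1}^2(T^u_{kl}+T^b_{kl}), \tag{5.2}
$$

where

$$
T^u_{kl}=\int_h\partial_lu\cdot(w_lw-v_lv),\qquad T^b_{kl}=\int_h\partial_lb\cdot(w_lv-v_lw).
$$

Each of $[v]_1$, $[v]_2$, $[w]_1$ and $[w_2]_2$ is at most $(s_kq_k)^{1/4}$. Integrating by parts in $T^u_{k1}$, we obtain

$$
\begin{gathered}
|T^u_{k1}|\lesssim(e_0d_0s_k)^{1/4}q_k^{3/4},\qquad|T^u_{k2}|+|T^b_{k1}|\lesssim(d_0s_kq_k)^{1/2},\\
|T^b_{k2}|\lesssim\|\partial_2b\|_h(s_kq_k)^{1/2}.
\end{gathered}\tag{5.3}
$$

**Step 2: horizontal derivatives.** Let $s=s_1+s_2=d_0+\|\partial_2b\|_h^2$ and $q=q_1+q_2$. For $k=1,2$ there are better bounds for $T^b_{k2}$. First,

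$$|T^b_{12}|\lesssim\|\partial_1b\|_h[\partial_2b]_1[\partial_1u]_2\lesssim(d_0sq)^{1/2}.$$

Next, with $w=\partial_2b$, incompressibility gives

$$
T^b_{22}=\int_h\Big(w_2\,w\cdot\partial_2u+(\partial_1u_1+\epsilon\partial_3u_3)|w|^2\Big).
$$

Its three terms are bounded as $T^u_{22}$, as $T^u_{21}$, and by $Cr$, respectively. Young's inequality now gives

$$\partial_ts+\tfrac13q\le C(1+e_0)d_0\,s+Cr .$$

By (5.1) and Gronwall's inequality,

$$
\sup_ts+\int q\,dt\le e^{CM^2}. \tag{5.4}
$$

**Step 3: time integrability of $s$.** We have $\int_h|V||\nabla_hV|^2\le[V]_2[\nabla_hV]_1s^{1/2}\lesssim(e_0q)^{1/4}s$. Thus (3.7) with $\alpha=0$ gives

$$
s\le\partial_t\int_hu\cdot\partial_2b+2d_0+C(qs)^{1/2}+C(e_0sq)^{1/4}s^{3/4}+Cr .
$$

By Young's inequality,

$$\tfrac12s\le\partial_t\int_hu\cdot\partial_2b+2d_0+C(1+e_0s)q+Cr .$$

Then (5.1) and (5.4) give $\int s\,dt\le e^{CM^2}$.

**Step 4: the vertical derivative.** By (5.2) and (5.3),

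$$\partial_ts_3+\tfrac13q_3\le C\big((1+e_0)d_0+s\big)s_3+Cr .$$

Apply Gronwall's inequality. Since $e_1=e_0+s+s_3$ and $d_1\le s+q+q_3$, every good $y$ satisfies

$$
\sup_te_1(t,y)+\int d_1(t,y)\,dt\le\Lambda:=\exp^{[2]}(CM^2).
$$

The constant here does not depend on $C_1$.

**Step 5: all planes.** Take $\rho=1/K$. Every interval $I$ of length $2\rho$ contains a good point, so (3.4) gives $\int\Gamma_I\,dt\le(2\Lambda+5)^2$. Also $\epsilon\rho^{-1}\int E^{3/2}dt\le\epsilon TK^{5/2}\le1$. By (4.2),

$$\mathcal K(0,t_1)\le C(M+1)e^{C(2\Lambda+5)^2}\le K/2$$

if $C_1$ is large enough. ∎

## 6. Large times

**Proposition 8.** *There is a constant $C_2$ with the following property. Let $M\ge1$ and $t_0<T^*$. If*

$$E(t_0)\le M\qquad\text{and}\qquad\eta:=\epsilon+N(t_0)\le\exp(-C_2M^2),$$

*then $\mathcal K(t_0,t)\le\exp(CM^2)$ for all $t\in[t_0,T^*)$.*

*Proof.* Let

$$\mathcal L(t_1)=\sup_{[t_0,t_1]}\sup_ye_1+\int_{t_0}^{t_1}\sup_yd_1\,dt .$$

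This function is continuous, and $\mathcal L(t_0)\le M$. Suppose that $\mathcal L(t_1)\le C_3M$, where $C_3\ge2$ will be fixed at the end. By (4.1),

$$
\mathcal K(t_0,t_1)\le K:=\exp(CC_3^2M^2). \tag{6.1}
$$

It suffices to prove that $\mathcal L(t_1)\le C_3M/2$.

Time integrals and suprema below are over $[t_0,t_1]$, and the constants $C,c$ do not depend on $C_2$ or $C_3$. We write $o(1)$ for any quantity bounded by $K^C\eta^c$ for some $C,c>0$.

**Step 1: horizontal derivatives stay small.** Let $N_1=\|\nabla_h^2u\|^2+\|\partial_1\nabla_hb\|^2$. Integrate (3.6) in $y$ for $\partial^\alpha=\partial_1,\partial_2$. This gives

$$
\begin{aligned}
\tfrac12N'+N_1&\lesssim\int|\nabla_hu||\nabla_hV|^2+\epsilon\int|\partial_3V||\nabla_hV|^2\\
&\lesssim\Big(\sup_yd_1\Big)^{1/2}(NN_1)^{1/2}+\epsilon E^{1/2}D .
\end{aligned}
$$

For the first integral we used the bound $\|\nabla_hV\|_h[\nabla_hV]_1[\nabla_hu]_2$ on each plane. For the second we used $\|\nabla_hV\|_{L^4}^2\lesssim D$. By Young's and Gronwall's inequalities,

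$$
\sup_tN+\int N_1\,dt=o(1). \tag{6.2}
$$

**Step 2: the two Alfvén waves barely overlap.** The Elsässer variables $z^\pm=u\pm b$ satisfy

$$
(\partial_t\mp\partial_2)z^\pm+z^\mp\cdot\nabla_\epsilon z^\pm+\nabla_\epsilon p=\partial_1^2z^\pm+\partial_2^2u .
$$

Hence $\mu^\pm(t,x_2)=\iint|z^\pm|^2dx_1dx_3$ satisfies $(\partial_t\mp\partial_2)\mu^\pm=\partial_2\Psi^\pm+\Xi^\pm$, where

$$
\begin{aligned}
\Psi^\pm&=\iint\big(2z^\pm\cdot\partial_2u-z_2^\mp|z^\pm|^2-2pz_2^\pm\big)\,dx_1dx_3,\\
\Xi^\pm&=-2\iint\big(|\partial_1z^\pm|^2+\partial_2u\cdot\partial_2z^\pm\big)\,dx_1dx_3 .
\end{aligned}
$$

By (3.3) and $\|p\|\lesssim\|V\|_{L^4}^2$, these functions of $x_2$ obey

$$
\begin{gathered}
\|\mu^\pm\|_{L^1}\lesssim E,\qquad\|\mu^\pm\|_{L^\infty}\lesssim(EN)^{1/2},\\
\|\Psi^\pm\|_{L^1}\lesssim(1+E^{1/2})(EN)^{1/2},\qquad\|\Xi^\pm\|_{L^1}\lesssim N .
\end{gathered}
$$

Let $Q(t)=\iint_{x_2>x_2'}\mu^+(t,x_2)\mu^-(t,x_2')\,dx_2dx_2'$. Then $0\le Q\lesssim E^2$ and

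$$
Q'=-2\int\mu^+\mu^-dx_2+\int(\mu^+\Psi^--\mu^-\Psi^+)\,dx_2+O(EN).
$$

The last two terms are $O(K^{3/2}N)$, and $\int N\,dt\le K$. Therefore

$$
\iint\mu^+\mu^-\,dx_2\,dt\lesssim K^{5/2}. \tag{6.3}
$$

Now put

$$\zeta^\pm(t,x_h)=\|z^\pm(t,x_h,\cdot)\|_{L^2_y},\qquad J(t)=\int_h(\zeta^+\zeta^-)^2 .$$

We have $\sup_{x_1}(\zeta^+)^2\le(\mu^+)^{1/2}\|\partial_1z^+\|_{L^2_{x_1,x_3}}$. Hence

$$
J\le\|\mu^-\|_{L^\infty}^{1/2}\Big(\int\mu^+\mu^-dx_2\Big)^{1/2}\|\partial_1z^+\| .
$$

The first factor is $o(1)$ uniformly in time, by (6.2). So (6.1) and (6.3) give

$$
\int J\,dt=o(1). \tag{6.4}
$$

**Step 3: bounded vertical frequencies.** Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $\mathcal M$ be the Fourier multiplier with symbol $(1+\xi_3^2)^2\varphi(\xi_3/K)$, and put $\|f\|_{\mathcal M}^2=\langle\mathcal Mf,f\rangle$. The operator $\mathcal M$ is convolution in $y$ with a real even Schwartz function $\omega$. By scaling,

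$$
\|\mathcal M\|_{L^2\to L^2}+\|\omega\|_{L^2}+\big\||y|^{1/2}\omega'\big\|_{L^1}\lesssim K^5 .
$$

Testing (2.1) with $\mathcal MV$ gives

$$
\tfrac12\tfrac d{dt}\|V\|_{\mathcal M}^2+\|\nabla_hu\|_{\mathcal M}^2+\|\partial_1b\|_{\mathcal M}^2=\tfrac12\sum_\pm\langle z^\pm,z^\mp\cdot\nabla_\epsilon\mathcal Mz^\pm\rangle. \tag{6.5}
$$

Fix a sign and write $z=z^\pm$, $w=z^\mp$, $w_h=(w_1,w_2)$. The horizontal part of the right side satisfies

$$
|\langle z,w_h\cdot\nabla_h\mathcal Mz\rangle|\le\|\omega\|_{L^2}\int_h\zeta^+\zeta^-\|\nabla_hz\|_{L^2_y}\lesssim K^5(JN)^{1/2}.
$$

For the vertical part we use that $\omega'$ is odd and that

$$\epsilon\big(w_3(y)-w_3(y')\big)=-\nabla_h\cdot\int_{y'}^yw_h(\tau)\,d\tau .$$

Symmetrizing in $(y,y')$ and integrating by parts in $x_h$, we get

$$
\begin{aligned}
\epsilon\langle z,w_3\partial_3\mathcal Mz\rangle
&=\frac\epsilon2\int_h\iint\omega'(y-y')\big(w_3(y)-w_3(y')\big)\,z(y)\cdot z(y')\,dy\,dy'\\
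&=\frac12\int_h\iint\omega'(y-y')\Big(\int_{y'}^yw_h\Big)\cdot\nabla_h\big(z(y)\cdot z(y')\big)\,dy\,dy' .
\end{aligned}
$$

Here $|\int_{y'}^yw_h|\le|y-y'|^{1/2}\zeta^\mp$. By Young's convolution inequality, the absolute value of this expression is at most

$$\big\||y|^{1/2}\omega'\big\|_{L^1}\int_h\zeta^+\zeta^-\|\nabla_hz\|_{L^2_y}\lesssim K^5(JN)^{1/2}.$$

By (6.4), $K^5\int(JN)^{1/2}dt=o(1)$. Since $\|V(t_0)\|_{\mathcal M}^2\le2M$, identity (6.5) gives

$$
\sup_t\|V\|_{\mathcal M}^2+\int\big(\|\nabla_hu\|_{\mathcal M}^2+\|\partial_1b\|_{\mathcal M}^2\big)dt\le CM+o(1). \tag{6.6}
$$

**Step 4: the same bound for $\partial_2b$.** As in (3.7),

$$
\|\partial_2b\|_{\mathcal M}^2=\tfrac d{dt}\langle\mathcal Mu,\partial_2b\rangle+\|\partial_2u\|_{\mathcal M}^2-\langle\Delta_hu+F,\mathcal M\partial_2b\rangle+\langle\partial_1^2b+G,\mathcal M\partial_2u\rangle .
$$

By (3.1)–(3.3),

$$
\|(F,G)\|\lesssim\|V\|_{L^4}\|\nabla_hV\|_{L^4}+\epsilon\|n_1^2\|_{L^2_y}\lesssim\big((EN)^{1/4}+\epsilon E^{1/2}\big)D^{1/2}.
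$$

Together with (6.2), this shows that $\Delta_hu+F$ and $\partial_1^2b+G$ are $o(1)$ in $L^2_{t,x}$. The factors $\mathcal M\partial_2b$ and $\mathcal M\partial_2u$ are $O(K^6)$ in $L^2_{t,x}$. Also $|\langle\mathcal Mu,\partial_2b\rangle|\lesssim K^5(EN)^{1/2}=o(1)$. Using (6.6), we get

$$
\int\|\partial_2b\|_{\mathcal M}^2\,dt\le CM+o(1). \tag{6.7}
$$

**Step 5: closing the bootstrap.** Split the Fourier inversion formula in $y$ at $|\xi_3|=K$ and apply Cauchy–Schwarz. For $j=0,1$ the function $|\xi_3|^j(1+\xi_3^2)^{-1}$ is in $L^2(\mathbb R)$, so

$$
\sup_y\|\partial_3^jf\|_h^2\lesssim\|f\|_{\mathcal M}^2+K^{-1}\|\partial_3^{j+1}f\|^2 .
$$

Apply this to $f=V,\nabla_hu,\partial_1b$ with $j=0,1$, and to $f=\partial_2b$ with $j=0$. By (6.1), (6.6) and (6.7), the corresponding terms of $e_1$ and $d_1$ contribute at most $CM+o(1)$ to $\mathcal L(t_1)$.

By (3.1), the remaining terms of $e_1$ and $d_1$ satisfy

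$$
\sup_y\|\nabla_hV\|_h^2\lesssim(NE)^{1/2},\qquad\sup_y\big(\|\nabla_h^2u\|_h^2+\|\partial_1\nabla_hb\|_h^2\big)\lesssim(N_1D)^{1/2}.
$$

By (6.2) they contribute $o(1)$. Hence

$$\mathcal L(t_1)\le C_4M+K^C\eta^c,$$

where $C_4$ does not depend on $C_2$ or $C_3$. Take $C_3=2(C_4+1)$. Then take $C_2$ so large that $K^C\eta^c\le1$, which is possible by the form of $K$ in (6.1). This gives $\mathcal L(t_1)\le C_3M/2$. ∎

## 7. Proof of Theorem 4

First let $V_0\in\bigcap_mH^m$. In each case we bound $\mathcal K(0,t)$, for all $t<T^*$, by a constant depending only on $M$. Lemma 5(i) then gives $T^*=\infty$.

**Case (A).** By (3.3), $\Gamma_{\mathbb R}\le(1+E)D$. As long as $\mathcal K(0,t)\le1$, estimate (4.1) gives $\mathcal K(0,t)\le CE(0)$. This is at most $1/2$ if $c_*$ is small. By continuity the bound holds for all $t<T^*$.

**Case (B).** This is Proposition 8 with $t_0=0$, provided $C_*\ge C_2$.

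**Case (C).** Put

$$K=\exp^{[3]}(C_1M^2),\qquad\eta_0=\exp(-C_2K^2),\qquad T=2K/\eta_0 .$$

If $C_*$ is large, the hypothesis on $\epsilon$ gives both $\epsilon\le\eta_0/2$ and $\epsilon\le c_1T^{-1}K^{-5/2}$. By Proposition 7 and Lemma 5(i), we have $T^*>T$ and $\mathcal K(0,T)\le K$.

Since $N\le D$, there is a time $t_0\in[0,T]$ with $N(t_0)\le K/T=\eta_0/2$. Thus $E(t_0)\le K$ and $\epsilon+N(t_0)\le\eta_0$. Proposition 8, with $K$ in place of $M$, gives $\mathcal K(0,t)\le K+\exp(CK^2)$ for all $t<T^*$.

**General data.** For $V_0\in H^2$, let $V_0^n$ be the Fourier truncation of $V_0$ to $\{|\xi|\le n\}$. It is smooth and $\operatorname{div}_\epsilon$-free, and it satisfies the same hypothesis (A), (B) or (C). The solutions $V^n$ are therefore global, with $\mathcal K(0,t)$ bounded uniformly in $n$ and $t$.

By Lemma 5(ii), $(V^n)$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation it is Cauchy in $C([0,T];H^1)$. Its limit solves (2.1) with datum $V_0$, and lies in the class (1.2) by weak lower semicontinuity. Uniqueness follows from Lemma 5(ii). ∎
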